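\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Line bundle cohomology for type $G_2$ beyond the lowest $p^2$-alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of type $G_2$ in characteristic $p\geq7$. For every line bundle on the flag variety of $G$ and every $i$, we decide whether the $i$-th cohomology group vanishes. Andersen and Kaneda had done this for the weights in the lowest $p^2$-alcoves. The answer for arbitrary weights is given by explicit inequalities involving expansions in base $p$.
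\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of type $G_2$ over an algebraically closed field of characteristic $p\geq 7$, and let $B$ be a Borel subgroup. We determine all pairs $(i,\lambda)$ for which $H^i(G/B,\cL(\lambda))\neq0$. By Kempf's theorem and Serre duality it is enough to consider $\lambda+\rho=a\omega_\alpha-c\omega_\beta$ with $a,c\geq1$. Our main result, Theorem \ref{main}, says that the $i$-th cohomology is then non-zero exactly when
\[
L_i(c)<a<R_i(c),
\]
except on two families of segments. The functions $L_i$, $R_i$ and the segments are all explicit.

Griffith \cite{Gr} solved the corresponding problem for $SL_3$, and Andersen \cite{A79} solved it in degree $1$ for all groups. Type $G_2$ was taken up in \cite{A81} and \cite{H}. Andersen and Kaneda \cite{AK} settled the weights in the lowest $p^2$-alcoves for $p\geq7$. They also showed that a proposed rule for passing from these finitely many weights to the others is false \cite[\S8]{AK}. Anwar \cite{An} gave a first step towards recursive character formulas for $G_2$. To our knowledge the vanishing problem has remained open beyond the range of \cite{AK}; see the survey \cite[\S4]{A23} and the account of related work in \cite{KMRR}. Complete answers are known for the incidence correspondences of type $A$ \cite{GR,KMRR}.

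We start from the results of \cite{AK} on open alcoves and carry them to higher powers of $p$ by the Frobenius morphism and Castelnuovo--Mumford regularity. This breaks down near certain points where the boundaries of the non-vanishing regions for two consecutive degrees meet. The main new step, Proposition \ref{corner}, identifies the cohomology near these points with cohomology of lower degree near the origin. As a result the boundaries contain translated copies of each other.

The regularity lemma we use is Mumford's, in the multigraded form of \cite{MS,HSS}. Regularity above a given cohomological degree was combined with Frobenius in \cite{Ar}, and regularity was applied to the incidence correspondence in \cite{GR}. The rank two bundles in our proof occur in Donkin's recursion for $SL_3$ \cite{D}. We do not treat $p\leq5$, and we do not compute characters.

\section{Notation and preliminaries}

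\subsection{Coordinates}
The group $B$ corresponds to the negative roots. The simple roots are $\alpha$ (short) and $\beta$ (long). We write $(u,v)=u\omega_\alpha+v\omega_\beta$, so that $\alpha=(2,-1)$, $\beta=(-3,2)$ and $\rho=(1,1)$. Weights are ordered \emph{coordinatewise}. We shift by $\rho$ throughout and put
\[
H^i(x)=H^i(G/B,\cL(x-\rho)),\qquad h^i(x)=\dim H^i(x).
\]
Serre duality reads $h^i(x)=h^{6-i}(-x)$. If a coordinate of $x$ is $0$, then $x$ is acyclic, that is, all $h^i(x)$ vanish. We have $h^0(x)\ne0$ if and only if both coordinates are positive, and then there is no other cohomology. It remains to study the weights
\[
[a,c]:=(a,-c),\qquad a,c\geq1,
\]
in the degrees $1,\dots,5$. The weights with a fixed $c$ form \emph{row} $c$.

Put $(\sigma_0,\dots,\sigma_5)=(\infty,3,2,\frac32,1,0)$. The Weyl chamber of length $i$ in our quadrant is $C_i=\{\sigma_ic<a<\sigma_{i-1}c\}$. By Bott's theorem and semicontinuity, $h^i\neq0$ on $C_i$. We say that $[a,c]$ is \emph{to the left} of $C_i$ if $a\leq\sigma_ic$, and \emph{to the right} of $C_i$ if $a\geq\sigma_{i-1}c$.

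For an integer $c\geq1$, let $\fl c_p$ be the largest number $\leq c$, and $\ce c_p$ the smallest number $\geq c$, of the form $mp^k$ with $1\leq m\leq p$ and $k\geq0$. Andersen's theorem \cite{A79}, \cite[II.5.15]{J} says that, for $a,c\geq1$,
\begin{equation}\label{H1}
h^1(a,-c)\neq0\iff a>3\fl c_p,\qquad h^1(-a,c)\neq0\iff c>\fl a_p .
\end{equation}

\subsection{The result}
Set
\[
L_1(c)=3\fl c_p,\quad L_5(c)=0,\quad R_1(c)=\infty,\quad R_2(c)=3\ce c_p,\quad R_5(c)=\ce c_p.
\]
The other five functions are built from two tables.
{\footnotesize
\[
\begin{array}{c|c|c|c}
 &g_2(n)&g_3(n)&g_4(n)\\ \hline
1\leq n<p&2n&\min(\fl{3n/2},p)&n\\
p\leq n<2p&\min(n+p,\max(2p,3n-2p))&\min(\fl{3n/2},\max(2p,3n-3p))&p\\
n=2p&4p&3p&2p\\
2p<n<3p&\min(3n-3p,4p)&\max(3p,3n-5p)&\max(2p,3n-6p)
\end{array}
\]
\[
\begin{array}{c|c|c}
 &f_3(n)&f_4(n)\\ \hline
1\leq n<p&2n&\max(\ce{3n/2},3n-p)\\
n=p&2p&(3p+1)/2\\
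p<n<2p&\max(p+\ce{3n/2},3n-p)&\min(3p,\max(n+p,3n-2p))\\
n=2p&4p&3p
\end{array}
\]}

\emph{The functions $L_2,L_3,L_4$.} Let $r\in\{1,p,p^2,\dots\}$ be minimal with $c<3pr$, and put $q=pr$ and $n=\fl{c/r}$. Then $L_i(c)=rg_i(n)$, with two exceptions when $r>1$:
\begin{equation}\label{critL}
\begin{aligned}
L_2(c)&=3q-\ce{2q-c}_p&&\text{if }n=2p-1,\\
L_2(c)&=3q+3\fl{c-2q}_p&&\text{if }n=2p,\ c\neq2q.
\end{aligned}
\end{equation}

\emph{The functions $R_3,R_4$.} Let $r\in\{1,p,p^2,\dots\}$ be minimal with $c\leq2pr$, and put $q=pr$ and $n=\ce{c/r}$. Then $R_i(c)=rf_i(n)$, with four exceptions when $r>1$:
\begin{equation}\label{critR}
\begin{aligned}
R_4(c)&=2q-3\fl{q-c}_p&&\text{if }n=p,\ c\neq q,\\
R_4(c)&=2q+\ce{c-q}_p&&\text{if }n=p+1,\\
R_3(c)&=5q-3\fl{2q-c}_p&&\text{if }n=2p,\ c\neq2q,\\
R_3(c)&=2q-L_2(q-c)&&\text{if }n=p-2.
\end{aligned}
\end{equation}

The rows listed in \eqref{critL} and \eqref{critR} are called \emph{critical} for the function concerned. All other rows are \emph{ordinary}. The letters $r,q,n$ keep the first meaning when we work on the left, and the second when we work on the right. In both cases $r>1$ implies $n\geq3$.

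Finally, let $E_1=E_3=E_5=\emptyset$ and, with $q$ running through $p,p^2,p^3,\dots$,
\begin{align*}
E_2&=\{[3q,c]\;:\;\ce{5p/3}\,q/p\leq c<2q\},\\
E_4&=\{[2q,c]\;:\;q<c\leq\fl{4p/3}\,q/p\}.
\end{align*}

\begin{thm}\label{main}
Let $p\geq7$, $a,c\geq1$ and $1\leq i\leq5$. Then $h^i[a,c]\neq0$ if and only if $L_i(c)<a<R_i(c)$ and $[a,c]\notin E_i$.
\end{thm}

For $i=1,5$ this is \eqref{H1}. We shall use the following inequalities.

\begin{lem}\label{ineq}
For $c\geq2$ we have $L_i(c)\leq\sigma_ic$ and $R_i(c)\geq\sigma_{i-1}c$, and
\[
0<R_5(c)<R_4(c)<R_3(c)<3c,\qquad L_1(c)>L_2(c)>L_3(c)>c.
\]
If $r>1$, then $R_3(c)\leq3(n-1)r$.
\end{lem}

\begin{proof}
For $n\geq2$ the tables give $f_i(n)\geq\sigma_{i-1}n$ and $g_i(n)\leq\sigma_in$, and also
\[
\ce n_p<f_4(n)<f_3(n)<3n,\qquad 3\fl n_p>g_2(n)>g_3(n)>n .
\]
For $n\geq3$ they give $f_3(n)\leq3(n-1)$. This covers the ordinary rows. The six critical values, in the order listed, lie in the intervals
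\begin{gather*}
[3q-r,3q),\quad(3q,3q+3r),\quad(2q-3r,2q),\\
(2q,2q+r],\quad(5q-3r,5q),\quad[2q-4r,2q-3r).
\end{gather*}
As $p\geq7$, the same inequalities follow in the critical rows.
\end{proof}

The lemma shows that the theorem is true on $C_i$. We have to prove it on the two sides of $C_i$ for $i=2,3,4$.

\section{Methods}

An \emph{alcove} is a connected component of the complement of the lines on which one of the six coroots
\begin{equation}\label{forms}
a,\quad c,\quad a-c,\quad a-2c,\quad a-3c,\quad 2a-3c
\end{equation}
(written here up to sign) takes a value in $p\Z$. A weight lying on two of these lines belongs to $p\Z^2$. The first proposition collects known facts. They come from \cite{A80a,A81} and the universal coefficient theorem; see \cite[(2.1), (3.1), Propositions 3.4 and 3.5]{AK}.

\begin{prop}\label{known}
Let $\gamma$ be a simple root.
\begin{itemize}
\item[i)] If $\langle x,\gamma^\vee\rangle=-mp^k$ with $1\leq m\leq p$, then $h^i(x)=h^{i-1}(s_\gamma x)$.
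\item[ii)] If $mp<-\langle x,\gamma^\vee\rangle<(m+1)p$ with $0<m<p$, then
\[
h^i(x)\leq h^{i-1}(s_\gamma x)+\sum_{k=1}^m\bigl(h^{i-1}(x+kp\gamma)+h^{i-2}(x+kp\gamma)\bigr).
\]
\item[iii)] Let $x=[a,c]$ and $\varepsilon=\pm1$. If $x\notin C_{i+\varepsilon}$, $h^{i+\varepsilon}(x)\neq0$ and $h^{i+2\varepsilon}(x)=0$, then $h^i(x)\neq0$.
\item[iv)] If $h^i$ vanishes at one weight of an alcove, it vanishes on the closure of that alcove.
\item[v)] Let $x\notin p\Z^2$ lie on the wall between the alcoves $A^-<A^+$, and suppose $h^i(x)=0$. If $h^{i+1}$ vanishes on $A^-$, then $h^i$ vanishes on $A^+$. If $h^{i-1}$ vanishes on $A^+$, then $h^i$ vanishes on $A^-$.
\end{itemize}
\end{prop}

Combining i) with Serre duality, we get
\begin{equation}\label{refl}
\begin{aligned}
h^i[a,c]&=h^{7-i}[3c-a,c]&&\text{if }c=\fl c_p,\\
h^i[a,c]&=h^{5-i}[a,a-c]&&\text{if }a=\fl a_p.
\end{aligned}
\end{equation}
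It follows that the weights
\begin{equation}\label{acyc}
p^k[m,m],\quad p^k[2m,m],\quad p^k[3m,m]\quad(1\leq m\leq p),\qquad p^k[3,2]
\end{equation}
are acyclic. Together with i) and Kempf's theorem, this proves Theorem \ref{main} in row $1$.

For a bounded complex $E$ of vector bundles on $G/B$, put
\[
h^i(E,y)=\dim\mathbb H^i(G/B,E\otimes\cL(y-\rho)).
\]
Let $F$ be the Frobenius morphism. We ignore Frobenius twists of vector spaces. The next proposition is essentially in \cite{A80b}.

\begin{prop}\label{frob}
Let $t=p^k$.
\begin{itemize}
\item[i)] $h^i(F^{k*}E,ty)=t^6h^i(E,y)$.
\item[ii)] If $0\neq\xi\in H^j(G/B,\cL(\eta))$ and $\rho\leq y\leq t\rho$, then the cup product with $F^{k*}\xi$ is an injection $H^0(y)\to H^j(y+t\eta)$.
\item[iii)] If $h^i$ is non-zero at $[\fl{a/t},\ce{c/t}]$ or at $[\ce{a/t},\fl{c/t}]$, then $h^i[a,c]\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
The bundle $F^k_*\cL((t-1)\rho)$ is trivial of rank $t^6$ \cite{A80b}, and i) follows by the projection formula. Multiplication by a non-zero section of $\cL(t\rho-y)$ gives
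\[
H^0(y)\otimes\cO\to F^k_*\cL(y-\rho)\to F^k_*\cL((t-1)\rho).
\]
The composite is a map of trivial bundles which is injective on global sections. So the first arrow splits. Tensoring with $\cL(\eta)$ gives ii). The second case of iii) follows from ii), and the first is its Serre dual.
\end{proof}

\begin{prop}\label{mumford}
Let $\omega$ be one of $\pm\omega_\alpha,\pm\omega_\beta$, and let $\varepsilon=\pm1$ be its sign. If $h^{i+\varepsilon j}(E,y-j\omega)=0$ for all $j\geq0$, then $h^i(E,y+k\omega)=0$ for all $k\geq0$.
\end{prop}

\begin{proof}
Let $\varepsilon=1$. The bundle $\cL(\omega)$ is generated by its space $W$ of global sections. Hence it has a finite Koszul resolution whose $j$-th term is $\Lambda^{j+1}W\otimes\cL(-j\omega)$. This gives $h^i(E,y+\omega)=0$. The same argument applies with $(i+j,y-j\omega)$ in place of $(i,y)$, so the whole hypothesis passes from $y$ to $y+\omega$. For $\varepsilon=-1$ use the dual Koszul complex.
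\end{proof}

We call $E$ \emph{$k$-coregular at $y$} if $h^{k-u-v}(E,y+(u,v))=0$ for all $u,v\geq0$. Equivalently, $h^k(E,y)=0$ and $E$ is $(k-1)$-coregular at $y+\omega_\alpha$ and at $y+\omega_\beta$.

\begin{prop}\label{coreg}
Suppose that $E$ is $k$-coregular at $y$.
\begin{itemize}
\item[i)] $E$ is $j$-coregular at $y'$ for all $j\leq k$ and $y'\leq y$.
\item[ii)] $F^*E$ is $k$-coregular at $py$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\omega$ be a fundamental weight. By Proposition \ref{mumford}, $E$ is $k$-coregular at $y-\omega$. It is therefore $(k-1)$-coregular at $y$, and i) follows.

We prove ii) by induction on $k$; it is trivial for $k\ll0$. Proposition \ref{frob} i) gives $h^k(F^*E,py)=0$. By induction $F^*E$ is $(k-1)$-coregular at $py+p\omega$, and hence at $py+\omega$ by i).
\end{proof}

The next result will take care of all critical rows.

\begin{prop}\label{corner}
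Let $r=p^k$ with $k\geq0$, let $q=pr$, and let $\eta=-4\alpha-\beta=(-5,2)$.
\begin{itemize}
\item[i)] If $\gamma$ is simple, and $y\leq(3r,0)$ or $y\leq(0,r)$, then $h^2(y-q\gamma)=h^1(y)$.
\item[ii)] If $y\leq(4r,-2r)$, then $h^3(y-q\alpha)=h^2(y)$.
\item[iii)] If $y\leq(3r,0)$, then $h^3(y+q\eta)=h^1(y)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V$ be the two-dimensional module, with weights $\omega_\gamma$ and $\omega_\gamma-\gamma$, for the minimal parabolic subgroup $P_\gamma$. Let $N$ be the Frobenius pull-back of the bundle induced by $V\otimes(-\omega_\gamma)$. There are exact sequences
\begin{equation}\label{N}
0\to\cL(-q\gamma)\to F^{k*}N\to\cO\to0 .
\end{equation}
By Proposition \ref{coreg}, i) follows if $N$ is $2$-coregular at $(3,0)$ and at $(0,1)$. Likewise ii) follows if, for $\gamma=\alpha$, it is $3$-coregular at $(4,-2)$. Every weight $y$ occurring in these conditions in a non-negative degree satisfies $0\leq\langle y,\gamma^\vee\rangle\leq7\leq p$.

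The bundle $N\otimes\cL(y-\rho)$ is induced by the tensor product of the $P_\gamma$-module $V^{(1)}$ and the character $z-\rho$, where $z=y-p\omega_\gamma$. Since $-p\leq\langle z,\gamma^\vee\rangle\leq0$, we may replace $z$ by $s_\gamma z$ if we lower the degree by one. This is rank one theory \cite[II.5.2--5.4]{J} together with the tensor identity. Filtering $V^{(1)}$ by its two weights, we obtain
\begin{equation}\label{Nbound}
h^j(N,y)\leq h^{j-1}(s_\gamma y)+h^{j-1}(s_\gamma y+p\gamma).
\end{equation}
In particular $h^0(N,y)=0$. Write $y=(u,v)$. If $u+v\leq p$ (for $\gamma=\alpha$) or $u+3v\leq3p$ (for $\gamma=\beta$), then neither weight on the right has two positive coordinates, so $h^1(N,y)=0$. This covers all the conditions in degree $1$. The conditions in degree $2$ involve the following weights.
\[
\begin{array}{c|c|c|c}
\gamma&y&s_\gamma y&s_\gamma y+p\gamma\\ \hline
\alpha&(3,0)&(-3,3)&(2p-3,3-p)\\
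\alpha&(0,1)&(0,1)&(2p,1-p)\\
\alpha&(5,-2)&(-5,3)&(2p-5,3-p)\\
\alpha&(4,-1)&(-4,3)&(2p-4,3-p)\\
\beta&(3,0)&(3,0)&(3-3p,2p)\\
\beta&(0,1)&(3,-1)&(3-3p,2p-1)
\end{array}
\]
By \eqref{H1}, $h^1$ vanishes at each entry of the last two columns. In degree $3$ we have only $\gamma=\alpha$ and $y=(4,-2)$. The two weights in \eqref{Nbound} are then $-[4,2]$ and $[2p-4,p-2]$, which are acyclic by \eqref{acyc}. This proves i) and ii).

For iii), note that $-(\eta+\rho)=[4,3]\in C_4$. So there is a non-zero $\xi\in H^2(G/B,\cL(\eta))$. Let $K$ be the cone of $F^*\xi:\cO[-2]\to\cL(p\eta)$. We have exact sequences
\[
H^{j-2}(y)\to H^j(y+q\eta)\to\mathbb H^j(F^{k*}K\otimes\cL(y-\rho))\to H^{j-1}(y)\to H^{j+1}(y+q\eta).
\]
By Proposition \ref{coreg} it suffices to show that $K$ is $3$-coregular at $(3,0)$. From now on $q=p$.

The conditions in degrees $\leq0$ are clear. In degree $1$ we have $y=(5,0)$, $(4,1)$ or $(3,2)$. Here $h^1(y+p\eta)=0$ by \eqref{H1}, and $H^0(y)\to H^2(y+p\eta)$ is injective by Proposition \ref{frob} ii). So $h^1(K,y)=0$.

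In row $2p$ we have $h^5=0$ for $a\geq2p$, and the weights $[3p,2p]$ and $[4p,2p]$ are acyclic. By Proposition \ref{mumford}, $h^4=0$ in this row for $a\geq3p$, and then $h^3=0$ for $a\geq4p$. Hence
\[
h^3(K,(3,0))=h^3[5p-3,2p]=0,\qquad h^2(K,(4,0))=h^4[5p-4,2p]=0 .
\]

It remains to show that $h^2(K,y)=0$ for $y=(3,1)$. Put $x=y+p\eta$. As $H^0(y)\to H^2(x)$ is injective and $h^1(y)=0$, it is enough to prove $h^2(x)\leq h^0(y)$. Apply Proposition \ref{known} ii) with $\gamma=\alpha$ and $m=4$. The five weights $s_\alpha x,\,x+p\alpha,\dots,x+4p\alpha$ are
\[
(5p-3,4-3p),\quad(3-3p,p+1),\quad(3-p,1),\quad(p+3,1-p),\quad y-p\beta .
\]
All have $h^0=0$, and the first four have $h^1=0$ by \eqref{H1}. For $\gamma=\beta$ we saw that $h^0(N,y)=h^1(N,y)=0$. So \eqref{N} gives $h^1(y-p\beta)=h^0(y)$, and we are done.
\end{proof}

We now reduce the theorem to three weights in each row. For $i\in\{2,3,4\}$ and $c\geq2$, consider these two statements on the right of $C_i$:
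\begin{itemize}
\item[(V)] $h^i[R_i(c),c]=0$.
\item[(N)] $h^i[a,c]\neq0$ for $a=R_i(c)-1$, provided that $a\geq\sigma_{i-1}c$ and $a>R_{i+1}(c)$.
\end{itemize}
On the left of $C_i$ the same names denote the following:
\begin{itemize}
\item[(V)] $h^i[L_i(c),c]=0$.
\item[(N)] $h^i[a,c]\neq0$ for $a=L_i(c)+1$, provided that $a\leq\sigma_ic$ and $a<L_{i-1}(c)$.
\end{itemize}

\begin{prop}\label{rows}
Assume that, for all $j>i$, the theorem holds for $h^j$ in row $c$ to the right of $C_j$.
\begin{itemize}
\item[i)] If $a>R_{i+1}(c)$ and $h^i[a,c]=0$, then $h^i[a',c]=0$ for all $a'\geq a$.
\item[ii)] If {\rm(V)} and {\rm(N)} hold, then the theorem holds for $h^i$ in row $c$ to the right of $C_i$, except possibly at $a=R_{i+1}(c)$.
\end{itemize}
The mirror statements hold on the left, with $j<i$, with $L_{i-1}$ in place of $R_{i+1}$, and with the inequalities for $a,a'$ reversed.
\end{prop}

\begin{proof}
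Put $R_6=0$. Lemma \ref{ineq} gives $a-j\geq R_{i+j}(c)$ for $1\leq j\leq6-i$. So $h^{i+j}[a-j,c]=0$ for all $j\geq1$, and i) follows from Proposition \ref{mumford}.

By i), statements (V) and (N) settle all $a>R_{i+1}(c)$. Suppose $\sigma_{i-1}c\leq a<R_{i+1}(c)$. Then $i\neq2$ by Lemma \ref{ineq}. We have $h^{i+1}[a,c]\neq0$, because the points of $E_4$ satisfy $a<2c$. We also have $h^{i+2}[a,c]=0$, because $R_5(c)<2c$. Now Proposition \ref{known} iii) gives $h^i[a,c]\neq0$.

On the left the argument is the same. There the range $L_{i-1}(c)<a\leq\sigma_ic$ is empty for $i=4$. For $i=3$ we use that $L_1(c)>3c/2$ and that the points of $E_2$ satisfy $a>3c/2$.
\end{proof}

We call $[R_{i+1}(c),c]$, respectively $[L_{i-1}(c),c]$, the \emph{remaining weight} of row $c$. It needs attention only if it lies on the side of $C_i$ under discussion.

\section{The lowest $p^2$-alcoves}

For real $c\notin p\Z$, let $\varphi_i(c)$ and $\psi_i(c)$ be given by the formulas for $f_i$ and $g_i$ with the signs $\fl{\ }$ and $\ce{\ }$ removed. In our coordinates, the results we need from \cite[\S\S4--6]{AK} are as follows.

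\begin{thm}[Andersen--Kaneda]\label{AK}
Let $[a,c]$, with $a,c\geq1$, lie in an open alcove on which the forms \eqref{forms} have absolute value less than $p^2$.
\begin{itemize}
\item[i)] If $i\in\{3,4\}$, $c<2p$ and $a>\sigma_{i-1}c$, then $h^i[a,c]\neq0$ if and only if $a<\varphi_i(c)$.
\item[ii)] If $i\in\{2,3,4\}$, $c<3p$ and $a<\sigma_ic$, then $h^i[a,c]\neq0$ if and only if $a>\psi_i(c)$.
\end{itemize}
\end{thm}

For comparison, we list the non-vanishing alcoves with the labels of \cite{AK}. The lists for ii) refer to the Serre dual alcoves.
\[
\begin{array}{lll}
\text{i)}&i=4:&A^w_j,\ j=3,4,5,6,8;\\
&i=3:&A^y_j,\ j=7,9,10,12,14,17,18;\\
\text{ii)}&i=2:&A^z_j,\ j=5,7,8,\dots,14,\text{ and the alcoves with }a>4p,\ c>2p;\\
&i=3:&A^x_j,\ j=3,6,8,15,16,18,19,21,22,23;\\
&i=4:&A^s_j,\ j=9,10,12,14,17,18,24,31,32,33.
\end{array}
\]

The next two propositions concern the five functions $R_3,R_4,L_2,L_3,L_4$.

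\begin{prop}\label{one}
{\rm(V)} and {\rm(N)} hold in all rows $c\geq2$ with $r=1$.
\end{prop}

\begin{proof}
At the weights in question the forms \eqref{forms} have absolute value at most $6p<p^2$. So Theorem \ref{AK} is available on the adjacent alcoves.

If $c=p$ or $2p$, then (N) is vacuous. The weights in (V) are then among those in \eqref{acyc}, except for $[g_3(p),p]$ and $[f_4(p),p]$. The first lies in the closure of an alcove with $c>p$ and $a<\psi_3(c)$, so $h^3[g_3(p),p]=0$. By \eqref{refl}, $h^4[f_4(p),p]=h^3[g_3(p),p]$.

Now let $p\nmid c$. The weight in (V) lies in the closure of an alcove with $a>\varphi_i(c)$, respectively $a<\psi_i(c)$. So (V) follows from Proposition \ref{known} iv).

If the weight in (N) lies in an open alcove, we apply Theorem \ref{AK}. Otherwise it lies on a single wall, which crosses the row. This wall has $A^-$ on its left and $A^+$ on its right. To the right of $C_i$, the provisos in (N), together with Theorem \ref{AK} and \eqref{H1}, give $h^i\neq0$ on $A^+$ and $h^{i+1}=0$ on $A^-$. To the left they give $h^i\neq0$ on $A^-$ and $h^{i-1}=0$ on $A^+$. In both cases Proposition \ref{known} v) proves (N).
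\end{proof}

\begin{prop}\label{ordinary}
Let $c$ be an ordinary row with $r>1$. Then {\rm(N)} holds. Statement {\rm(V)} holds if $c=rn$, and it also holds if
\begin{equation}\label{col}
\begin{aligned}
h^{i+j}[rf_i(n),rn+j]&=0\quad\text{for all }j\geq1&&\text{(on the right)},\\
h^{i-j}[rg_i(n),rn-j]&=0\quad\text{for all }j\geq1&&\text{(on the left)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Since $n\geq3$, we have $f_i(n)-1>\sigma_in$ and $g_i(n)+1<\sigma_{i-1}n$. Consider the weight $[f_i(n)-1,n]$, respectively $[g_i(n)+1,n]$. By the tables, it lies in $C_i$ or satisfies the provisos of (N) in row $n$. The only exceptions are $n=p+1$ for $R_4$ and $n=2p-1$ for $L_2$, and those rows are critical. So $h^i\neq0$ at this weight, and Proposition \ref{frob} iii) gives (N) in row $c$.

Propositions \ref{one} and \ref{frob} i) give (V) in row $rn$. Under \eqref{col}, Proposition \ref{mumford} with $\omega=\pm\omega_\beta$ carries this vanishing to row $c$.
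\end{proof}

In each of the following cases it is therefore enough to verify \eqref{col}, to prove (V) and (N) in the critical rows, and to examine the remaining weights. We group the cases by the degree of the cohomology or of its Serre dual, as in \cite{AK}.

\section{$H^4$}

\subsection{$H^4$ to the right of $C_4$}\label{R4}
If $n\neq p$, then $f_4(n)\geq\ce{n+1}_p$. Hence $rf_4(n)\geq R_5(rn+1)$, which gives \eqref{col}. The only ordinary row with $n=p$ is $c=rn$.

In the critical rows, Serre duality and Proposition \ref{corner} i) with $\gamma=\alpha$ give
\[
h^4[a,c]=h^1(2q-a,c-q).
\]
This is valid for $a\geq2q-3r$ if $n=p$, and for $a\geq2q$ if $n=p+1$. By \eqref{H1}, in the first case it is non-zero exactly when $2q-a>3\fl{q-c}_p$. In the second case it is non-zero exactly when $0<a-2q<\ce{c-q}_p$. This proves (V) and (N).

The remaining weight has $a=\ce c_p$. It lies to the right of $C_4$ only if $a=2q$ and $q<c\leq4q/3$. By \eqref{refl},
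\[
h^4[2q,c]=h^1[2q,2q-c].
\]
This vanishes if and only if $3\fl{2q-c}_p\geq2q$, that is, if and only if $c\leq\fl{4p/3}r$. This is the set $E_4$.

\subsection{$H^2$ to the left of $C_2$}\label{L2}
If $n\geq3$ and $n\neq2p$, then $g_2(n)\leq3\fl{n-1}_p$. Hence $rg_2(n)\leq L_1(rn-1)$, which gives \eqref{col}. The only ordinary row with $n=2p$ is $c=rn$.

In the critical rows, Proposition \ref{corner} i) with $\gamma=\beta$ gives
\[
h^2[a,c]=h^1(a-3q,2q-c).
\]
This is valid for $a\leq3q$ if $n=2p-1$, and for $a\leq3q+3r$ if $n=2p$. In the first case it is non-zero exactly when $0<3q-a<\ce{2q-c}_p$. In the second case it is non-zero exactly when $a-3q>3\fl{c-2q}_p$. This proves (V) and (N).

The remaining weight has $a=3\fl c_p$. It lies to the left of $C_2$ only if $a=3q$ and $3q/2\leq c<2q$. We deal with these weights at the end of \S\ref{R3}, and do not use them before then.

\section{$H^3$}

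\subsection{$H^3$ to the right of $C_3$}\label{R3}
We need \eqref{col} for $3\leq n<2p$ with $n\neq p-2$. Put $a=rf_3(n)$. As $f_3(n)\geq\ce{n+1}_p$, we have $h^5[a,rn+2]=0$. That $h^4[a,rn+1]=0$ follows from \S\ref{R4}:
\begin{itemize}
\item If $n\leq p-3$ or $p<n<2p$, then $f_3(n)\geq f_4(n+1)$.
\item If $n=p-1$, then $R_4(rn+1)=2q-3r+3r/p\leq2q-2r=a$.
\item If $n=p$, then $[a,rn+1]=[2q,q+1]\in E_4$.
\end{itemize}

In a critical row with $n=2p$, Proposition \ref{corner} iii) gives
\[
h^3[a,c]=h^1(5q-a,c-2q)\qquad\text{for }a\geq5q-3r.
\]
So (V) and (N) follow from \eqref{H1}.

In a critical row with $n=p-2$ we have $2r\leq q-c<3r$, and Proposition \ref{corner} ii) gives
\[
h^3[a,c]=h^2[2q-a,q-c]\qquad\text{for }a\geq2q-4r .
\]
Here $L_2(q-c)\leq4r\leq2(q-c)$, and row $q-c$ has been settled in \S\ref{L2}. This proves (V), and it proves (N) when $L_2(q-c)<4r$. If $L_2(q-c)=4r$, then (N) follows from Proposition \ref{frob} iii), because $[2p-5,p-2]\in C_3$.

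Now consider the remaining weight, so that $a=R_4(c)\geq2c$. This does not occur for $r=1$, since $f_4(c)<2c$ for $c\geq2$. Thus the rows with $r=1$ are complete. Let $r>1$ and $m=\fl{a/r}$. We have $R_4(c)<rf_3(n)$, so $m<f_3(n)$. Since $a>2(n-1)r$, we have $m\geq2n-2$. For $n=3,4$ we even have $m\geq2n-1$, because then $r$ divides $a$. In all cases $3n/2<m<f_3(n)$. Hence $h^3[m,n]\neq0$, and Proposition \ref{frob} iii) gives $h^3[a,c]\neq0$.

We can now finish \S\ref{L2}. Let $q=pr$ and $3q/2\leq c<2q$. By \eqref{refl},
\[
h^2[3q,c]=h^3[3q,3q-c].
\]
The second weight lies to the right of $C_3$, in an ordinary row with $p<n<2p$. In this range $f_3(n)\leq3p$ if and only if $n\leq4p/3$. So the cohomology vanishes if and only if $3q-c\leq\fl{4p/3}r$, that is, if and only if $c\geq\ce{5p/3}r$. This is the set $E_2$.

\subsection{$H^3$ to the left of $C_3$}
There are no critical rows. To check \eqref{col}, put $a=rg_3(n)$. As $g_3(n)\leq3\fl{n-1}_p$, we have $h^1[a,rn-2]=0$. That $h^2[a,rn-1]=0$ follows from \S\ref{L2}:
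\begin{itemize}
\item If $n=3$, then $a=4r=L_2(3r-1)$.
\item If $n=2p$, then $[a,rn-1]=[3q,2q-1]\in E_2$.
\item If $n=2p+1$, then $a=3q<L_2(rn-1)$.
\item For all other $n$ we have $g_3(n)\leq g_2(n-1)$.
\end{itemize}

Now consider the remaining weight, so that $a=L_2(c)\leq3c/2$. We must show that $h^3[a,c]\neq0$.

If $r=1$, the table forces $a=4p$ and $8p/3\leq c<3p$. By \eqref{refl}, $h^3[4p,c]=h^2[4p,c']$, where $c'=4p-c$ satisfies $p<c'\leq4p/3$. Since $[5,2]\in C_2$, Proposition \ref{frob} iii) gives $h^2[6p-1,c']\neq0$. As $R_3(c')\leq3p$, Proposition \ref{rows} i) then gives $h^2[4p,c']\neq0$.

If $r>1$, then $n\geq5$, because $L_2(c)=2nr>3c/2$ for $n=3,4$. Put $m=\ce{a/r}$. Then $m>g_3(n)$ by Lemma \ref{ineq}, and $m\leq3n/2+2<2n$. So $h^3[m,n]\neq0$ by the case $r=1$, and Proposition \ref{frob} iii) applies.

\section{$H^2$}

\subsection{$H^2$ to the right of $C_2$}
By Lemma \ref{ineq} there is no remaining weight to consider. If $c\leq p$, then (V) follows from \eqref{acyc} and (N) is vacuous.

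If $c>p$, write $\ce c_p=mt$, where $t\geq p$ is a power of $p$ and $2\leq m\leq p$. The weight $[3mt,mt]$ is acyclic. For $j=1,2,3$ the row $mt+j$ has $r=t$ and $n=m+1$. By Lemma \ref{ineq}, the values of $R_3$, $R_4$ and $R_5$ in these rows are at most $3mt$. Hence $h^{2+j}[3mt,mt+j]=0$ for all $j\geq0$, and Proposition \ref{mumford} gives (V). Statement (N) follows from Proposition \ref{frob} iii), because $[3m-1,m]\in C_2$.

\subsection{$H^4$ to the left of $C_4$}
There are no critical rows. As $L_3(c)>c$, there is no remaining weight to consider. We claim that $L_3(rn-j)\geq rn$ for $j=1,2,3$. For $n\geq4$ this holds because $g_3(n-1)\geq n$. For $n=3$ it holds because $g_3\geq3p$ on the interval $[2p,3p)$. Since $rg_4(n)\leq rn$ and $L_3<L_2<L_1$, condition \eqref{col} follows.

This completes the proof of Theorem \ref{main}. \qed

\section{Consequences and examples}

\begin{cor}
For every line bundle on $G/B$, the degrees in which the cohomology is non-zero are consecutive.
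\end{cor}

\begin{proof}
It suffices to treat $[a,c]$ with $a\geq1$ and $c\geq2$. Both $L_i(c)$ and $R_i(c)$ decrease with $i$, so the $i$ with $L_i(c)<a<R_i(c)$ form an interval. On $E_4$ we have $h^5=0$, and on $E_2$ we have $h^1=0$. So these sets can only remove an end point of the interval.
\end{proof}

\begin{rem}
The rule discussed in \cite[\S8]{AK} predicts that all non-vanishing arises, through Proposition \ref{frob} iii), from the closure of the lowest $p^2$-alcoves. Take $p=r=7$ and $q=49$. For $42<c<49$ we find $R_4(c)=98-3(49-c)$. The triangle $0<3(49-c)<98-a<21$ consists of $18$ alcoves, and these are the counterexamples in degree $4$ found there.

The last formula in \eqref{critR} shows that the rule fails in degree $3$ as well. We have $R_3(34)=98-g_2(15)=74$, so $h^3[73,34]\neq0$. But $h^3$ vanishes at the two roundings $[10,5]$ and $[11,4]$ for $t=7$, and the roundings for all higher powers of $7$ are acyclic.
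\end{rem}

\begin{rem}
Section 4.2 of the arXiv version of \cite{AK} lists $H^4$ as zero on the walls $F^z_{10/12}$ and $F^z_{11/12}$. Our theorem gives non-vanishing there. This can also be seen directly. The dual walls lie in the region $3p<a<2c<4p$, where $h^1\neq0$ by \eqref{H1}, so $h^2\neq0$ by Proposition \ref{known} iii). Our proof uses the computations of \cite{AK} only on open alcoves.
\end{rem}

\end{document}
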